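\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ee}{\mathfrak{e}}

\begin{document}

\title{On the rate of equidistribution of some Hodge loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the Hodge classes of square $-2n$ equidistribute in a variation of Hodge structure of K3 type and signature $(2,b)$ over a quasi-projective curve. For smooth test functions and $b\geq 8$, the relative error is $O(n^{-3/2})$, and we compute the term of that order. It is carried by the real curves along which a rational class has type $(2,0)+(0,2)$. For sets with rectifiable boundary, which may contain neighborhoods of the cusps, the relative error is $O(n^{-1/2})$ if $b\geq 5$. Both rates are optimal. We obtain a power saving for every $b\geq 3$ and every class in the discriminant group.
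\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider an integral polarized variation of Hodge structure $\{\mathbb V_\Z,\mathcal F^\bullet\mathcal V,Q\}$ of weight $2$ with $h^{2,0}=1$ on a smooth connected complex quasi-projective curve $S$. We keep the standing hypotheses of Tayou \cite{Tay}. The fibers are isomorphic to an even lattice $V$ of signature $(2,b)$, with $b\geq3$ and $Q(x)=\frac{(x.x)}2$. The local system $\mathbb V_\Z^\vee/\mathbb V_\Z$ is trivial. The period map is not constant, and the variation is \emph{simple}: no non-zero local section of $\mathbb V_\Q$ is everywhere of type $(1,1)$. Let $\omega$ be the first Chern form of $\mathcal F^2\mathcal V$ and $\mu$ the associated measure. Let $S^\circ\subset S$ be the complement of the discrete set of critical points of the period map.

For $\gamma\in V^\vee/V$ and positive $n\in-Q(\gamma)+\Z$, the Hodge locus of type $(\gamma,n)$, with its multiplicities, is the measure on $S$ given locally by
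\[\nu_{\gamma,n}=\sum_{\lambda\in\gamma+V,\ Q(\lambda)=-n}\operatorname{div}(\lambda.w),\]
where $w$ is a holomorphic generator of $\mathcal F^2\mathcal V$. Put
\[\m(\gamma,n)=\frac{(2\pi)^{1+\frac b2}\,n^{\frac b2}}{\sqrt{|V^\vee/V|}\,\Gamma(1+\frac b2)}\prod_p\mu_p(\gamma,n,V),\]
where $\mu_p(\gamma,n,V)$ is the $p$-adic density of the equation $Q(x)=-n$ on $\gamma+V$. When this equation is solvable, $\m(\gamma,n)\asymp n^{b/2}$ \cite[\S2.1]{Tay}.

The union of these loci is dense, by Green \cite[Prop.~17.20]{Voi} and Oguiso \cite{Ogu}. Tayou \cite[Theorem 1.1]{Tay} proved that $\nu_{\gamma,n}/\m(\gamma,n)$ tends to $\mu$, total masses included, if $\gamma$ is orthogonal to a maximal isotropic subgroup of $V^\vee/V$. He obtained an error term only for the total mass over a projective curve, namely $O_\epsilon(n^{\frac{b+2}4+\epsilon})$. Tayou and Tholozan \cite{TT} extended the equidistribution on relatively compact sets to much more general variations, without a rate. The generating series of the total masses over a non-compact base has since been studied by Bruinier--Zemel \cite{BZ}, Engel--Greer--Tayou \cite{EGT} and Garc\'ia \cite{Gar}. As far as we know, no rate for the equidistribution itself has been published. Our main result provides one, with no condition on $\gamma$.

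\begin{theorem}\label{main}
Let $\gamma\in V^\vee/V$ and $\epsilon>0$.
\begin{itemize}
\item[(i)] For every $C^2$ function $f$ supported in a compact set $K\subset S^\circ$,
\[\nu_{\gamma,n}(f)=\m(\gamma,n)\,\mu(f)+O_{K,\epsilon}\Big(\|f\|_{C^2}\big(n^{\frac{b-3}2}+n^{\frac{b+1}4+\epsilon}\big)\Big).\]
\item[(ii)] Let $\Omega\subset S$ be a Borel set whose boundary in $S$ lies in a finite union of compact rectifiable arcs; $\Omega=S$ is allowed. Then
\[\nu_{\gamma,n}(\Omega)=\m(\gamma,n)\,\mu(\Omega)+O_{\Omega,\epsilon}\big(n^{\frac{b-1}2}+n^{\frac{b+2}4+\epsilon}\big).\]
\end{itemize}
The term involving $\epsilon$ can be dropped in (i) if $b\geq8$, and in (ii) if $b\geq5$.
\end{theorem}

The error in (i) has a Hodge-theoretic meaning. Let $P_s$ be the real plane underlying $\mathcal V_s^{2,0}\oplus\mathcal V_s^{0,2}$. For a non-zero local section $\xi$ of $\mathbb V_\Z^\vee$, the set
\[C_\xi=\{s\in S^\circ,\ \xi\in P_s\}\]
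consists of real analytic arcs and isolated points. Let $\ell_\xi$ be its length measure for the conformal metric with area form $\omega$. With $e(x)=e^{2i\pi x}$, put
\[G(a,c,\xi)=\sum_{x\in(\gamma+V)/cV}e\Big(\frac{(x.\xi)-a(Q(x)+n)}c\Big),\qquad T(c,\xi)=\sum_{a\in(\Z/c\Z)^\times}G(a,c,\xi).\]

\begin{theorem}\label{second}
Assume $b\geq8$. The series
\[\ell_{\gamma,n}=\sum_{\xi\in V^\vee,\ Q(\xi)>0}\ \sum_{c\geq1}\frac{T(c,\xi)}{c^{b-1}Q(\xi)^{3/2}}\ \ell_\xi\]
converges locally in total variation, uniformly in $n$. For $f\in C^2_c(S^\circ)$, set $\Delta f=\frac{i}{2\pi}\partial\bar\partial f/\omega$. Then
\[\nu_{\gamma,n}(f)=\m(\gamma,n)\mu(f)-\frac{(2\pi n)^{\frac{b-3}2}}{2\sqrt{\pi|V^\vee/V|}\ \Gamma(\frac{b-1}2)}\int\Delta f\,d\ell_{\gamma,n}+o\big(n^{\frac{b-3}2}\big).\]
Moreover, $\nu_{0,n}(f)-\m(0,n)\mu(f)=o(n^{\frac{b-3}2})$ for all $f\in C_c^\infty(S^\circ)$ if and only if every $C_\xi$ is discrete.
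\end{theorem}

Such arcs do occur, even over a projective base.

\begin{proposition}\label{optimal}
For each $b\geq3$ there is a variation as above, with $S=S^\circ$ projective, and a compact analytic arc $\mathcal C$ contained in some $C_\xi$, such that
\[\sum_{N\leq n\leq2N}\nu_{0,n}(\mathcal C)\gg N^{\frac{b+1}2}\qquad(N\to\infty).\]
For this variation, neither of the exponents $\frac{b-3}2$ and $\frac{b-1}2$ in Theorem \ref{main} can be lowered.
\end{proposition}

So (i) is optimal for $b\geq8$ and (ii) for $b\geq5$. They are optimal up to $n^\epsilon$ for $b=7$ and $b=4$ respectively. For smaller $b$ we expect the exponent $\frac b4$ in (i), which is the Ramanujan exponent in weight $1+\frac b2$, and the exponent $\frac{b-1}2$ in (ii). We cannot prove this for each $n$, but it holds on average.

\begin{theorem}\label{mean}
For every $b\geq3$, the root mean square over $n\in[N,2N]$ of the error in Theorem \ref{main} is $O(N^{\frac{b-3}2+\epsilon}+N^{\frac b4+\epsilon})$ in (i), and $O(N^{\frac{b-1}2+\epsilon})$ in (ii).
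\end{theorem}

The proof also gives equidistribution down to the smallest possible scale.

\begin{corollary}\label{small}
Assume $b\geq5$, and let $n$ be represented by $-Q$ on $\gamma+V$. For discs $D$ of radius $\varrho\geq n^{-1/2}$ lying in a fixed compact subset of a chart of $S^\circ$,
\[\nu_{\gamma,n}(D)=\m(\gamma,n)\,\mu(D)\Big(1+O\Big(\frac1{\varrho\sqrt n}\Big)\Big).\]
\end{corollary}

Finally, we sharpen \cite[Corollary 1.3]{Tay} on elliptic K3 surfaces.

\begin{corollary}\label{k3}
Let $\Pi$ be a primitive anisotropic Lorentzian sublattice of rank $\rho\leq4$ of the K3 lattice. Let $\mathcal X\to S$ be a non-isotrivial family of $\Pi$-K3 surfaces with geometric generic Picard lattice $\Pi$. Let $\gamma\in\Pi^\vee/\Pi$, let $n\in Q(\gamma+\Pi)$ be positive, and let $\Omega$ be as in Theorem \ref{main}. Counted with multiplicity, the number of $s\in\Omega$ such that $\mathcal X_s$ has a parabolic line bundle of type $(\gamma,n)$ is
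\[\m(\gamma,n)\,\mu(\Omega)+O\big(n^{\frac{19-\rho}2}\big),\qquad V=\Pi^\perp.\]
With a weight in $C_c^2(S^\circ)$ in place of $\Omega$, the error is $O(n^{\frac{17-\rho}2})$.
\end{corollary}

\subsection{Outline of the proof}
Kudla's Green function \cite{Kud} is a potential for the difference between $\nu_{\gamma,n}$ and a smooth form. It is an integral of Gaussian counts of lattice points on the quadric $Q=-n$ that lie close to $P_s^\perp$. Shankar, Shankar, Tang and Tayou \cite{SSTT} applied the circle method to such counts in order to bound Green functions for most $n$. We need them for every $n$, down to bounded distance from $P_s^\perp$ and below.

Poisson summation turns these counts into sums over vectors $\xi\in V^\vee$ close to the plane $P_s$. For (ii), we bound these sums at each point $s$ with the large sieve and the height functions of Eskin--Margulis--Mozes \cite{EMM}, in the form used by Benoist--Quint \cite{BQ}. Related counts for definite forms appear in \cite{Got,HZ,ZZ}. At the cusps we follow the approach of Garc\'ia \cite{Gar}, and integrate the Kudla--Millson theta series using Schmid's estimates.

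For (i), we first integrate along the curve. A given $\xi$ can stay close to $P_s$ only near a real curve in $S$. This gains a further factor $\sqrt n$ and produces the term in Theorem \ref{second}. Secondary terms coming from non-zero dual vectors also occur in the work of Heath-Brown \cite{HB} and Getz \cite{Get} on zeros of quadratic forms.

\subsection{Outline of the paper}
Section 2 contains the lattice point estimates. Section 3 treats sets, first in the interior and then at the cusps. Section 4 proves Theorem \ref{main}(i) and Theorem \ref{second}. The remaining statements are proved in Section 5.

\subsection{Notations}
We put $r=b+2$ and $d_V=|V^\vee/V|$. We fix a Euclidean norm on $V_\R$ that is at least $1$ on $V^\vee\setminus\{0\}$. We may assume that $n$ is large. Let $X$ satisfy $X^2\leq n\leq2X^2$; outside \S\ref{meansquare} we take $X=\sqrt n$. Put
\[v=X^{-2},\qquad Z=X^{b-2}+X^{\frac b2+\epsilon}.\]
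The letters $\epsilon,\kappa$ denote small positive constants and $A$ a large one; they may change from line to line. We write $c\sim C$ for $C\leq c<2C$, and sums over $C$ and $H$ run over powers of $2$. Finally, $d^c=\frac i{4\pi}(\bar\partial-\partial)$, so that $dd^c=\frac i{2\pi}\partial\bar\partial$.

\section{Lattice points near a negative definite subspace}

\subsection{General setting}\label{setting}
Let $P\subset V_\R$ be a positive definite plane. All estimates are uniform for $P$ in a compact set. Write $x=x_++x_-$ according to $V_\R=P\oplus P^\perp$, and put $R(x)=Q(x_+)$ and $M(x)=-Q(x_-)$. Thus $Q=R-M$ and $R+M\asymp|\cdot|^2$.

Let $t\geq v$, and let $p$ be a polynomial of degree at most $2$ with bounded coefficients. Put $\varphi(x)=p(\sqrt t\,x_+,\sqrt v\,x_-)e^{-2\pi(tR(x)+vM(x))}$. We compare
\[\cN=e^{2\pi nv}\sum_{\substack{\lambda\in\gamma+V\\Q(\lambda)=-n}}\varphi(\lambda)=\sum_{\substack{\lambda\in\gamma+V\\Q(\lambda)=-n}}p(\sqrt t\,\lambda_+,\sqrt v\,\lambda_-)\,e^{-2\pi(t+v)R(\lambda)}\]
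with its expected value
\[\cN^0=e^{2\pi nv}\,d_V^{-1/2}\prod_p\mu_p(\gamma,n,V)\int_{Q=-n}\varphi\,\frac{dx}{dQ},\]
where $dx$ is the self-dual measure. We have $\cN=e^{2\pi nv}\int_0^1\theta(u)\,du$, where
\[\theta(u)=\sum_{\lambda\in\gamma+V}\varphi(\lambda)\,e\big(-u(Q(\lambda)+n)\big).\]

We use the Farey dissection of order $\lfloor X\rfloor$ \cite[Chapter 20]{IK}. The arc around a reduced fraction $a/c$ contains all points $a/c+\beta$ with $|\beta|\leq\frac1{2cX}$, and only points with $|\beta|\leq\frac1{cX}$. For fixed $c$ and $\beta$, the point $a/c+\beta$ lies in this arc exactly when the inverse $\bar a$ of $a$ lies in a certain interval modulo $c$.

Put $\varphi_\beta=\varphi\cdot e(-\beta Q)$. Poisson summation on the cosets of $cV$ gives
\begin{equation}\label{poisson}
\theta\Big(\frac ac+\beta\Big)=\frac{e(-n\beta)}{d_V^{1/2}c^{r}}\sum_{\xi\in V^\vee}G(a,c,\xi)\,\widehat\varphi_\beta(\xi/c).
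\end{equation}
We denote by $\theta^*$ the part of this sum with $\xi\neq0$. The Fourier transform is
\begin{equation}\label{fourier}
\widehat\varphi_\beta(\xi/c)=\frac{p^*\big(\frac{\sqrt t\,\xi_+}{c(t+i\beta)},\frac{\sqrt v\,\xi_-}{c(v-i\beta)}\big)}{(v-i\beta)^{b/2}(t+i\beta)}\exp\Big(-\frac{2\pi R(\xi)}{c^2(t+i\beta)}-\frac{2\pi M(\xi)}{c^2(v-i\beta)}\Big).
\end{equation}
Here $p^*$ has degree at most $2$ and bounded coefficients independent of $c$, and $p^*=1$ if $p=1$. The exponential has modulus $e^{-2\pi(y_+R(\xi)+y_-M(\xi))}$, where
\[y_+=\frac t{c^2|t+i\beta|^2},\qquad y_-=\frac v{c^2|v-i\beta|^2}=\Big(\frac X{cL}\Big)^2,\qquad L=\frac{|v-i\beta|}v.\]
For $c\leq X$ and $|\beta|\leq\frac1{cX}$, we shall use the relations
\begin{equation}\label{basic}
y_-\geq\tfrac12,\qquad|v-i\beta|^{-1}=cX\sqrt{y_-},\qquad t^{1/2}|v-i\beta|^{1/2}\leq|t+i\beta|\leq tL.
\end{equation}

\subsection{Exponential sums}
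The following bounds are of a classical kind; compare \cite{HB}.

\begin{lemma}\label{sums}
\begin{itemize}
\item[(i)] We have $G(a,c,\xi)\ll c^{r/2}$. If $\xi\in\xi_0+V$, then
\[G(a,c,\xi)=G(a,c,\xi_0)\,e\big(\bar a(Q(\xi)-Q(\xi_0))/c\big).\]
\item[(ii)] With $I$ running over intervals modulo $c$,
\[\sum_{c\sim C}\ \sup_{\xi,I}\Big|\sum_{\bar a\in I}G(a,c,\xi)\Big|\ll C^{\frac{r+3}2}(Cn)^\epsilon.\]
\item[(iii)] If $Q(\xi)\neq0$, then $\sum_{c\sim C}|T(c,\xi)|\ll C^{\frac{r+3}2}(C|\xi|)^\epsilon$, uniformly in $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Expanding the square gives $|G|^2\leq c^r|(V\cap cV^\vee)/cV|\leq d_Vc^r$. The identity in (i) comes from the substitution $x\mapsto x+\bar a(\xi-\xi_0)$.

For $h\in\Z$, let $T_h=\sum_aG(a,c,\xi)e(h\bar a/c)$. Write $c=c_1c_2$, where $c_1$ is the product of the primes $p\nmid2d_V$ dividing $c$ exactly once. Up to a root of unity, $T_h$ factors by the Chinese remainder theorem. The factor at $c_2$ is $O(c_2^{r/2+1})$, as in (i). Completing the square shows that the factor at $p\mid c_1$ has modulus
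\[p^{r/2}\Big|\sum_{a\in\mathbb F_p^\times}\Big(\frac ap\Big)^re\Big(\frac{u(-an+\bar a(h+Q(\xi)))}p\Big)\Big|\]
for a unit $u$, where $n$ and $Q(\xi)$ are reduced modulo $p$. By Weil's bound for Kloosterman and Sali\'e sums, the last sum is at most $2\sqrt p$, unless $p$ divides both $n$ and $h+Q(\xi)$. Hence
\[T_h\ll c^{\frac{r+1}2+\epsilon}c_2^{1/2}\gcd\big(c_1,\,2d_Vn,\,2d_V(h+Q(\xi))\big)^{1/2}.\]
For every integer $m\neq0$ we have $\sum_{c\sim C}c_2^{1/2}\gcd(c_1,m)^{1/2}\ll C(C|m|)^\epsilon$. Taking $h=0$ gives (iii). Expanding the indicator of $I$ in additive characters gives (ii).
\end{proof}

\begin{lemma}\label{major}
\begin{itemize}
\item[(i)] We have $\cN-\cN^0=e^{2\pi nv}\int_0^1\theta^*(u)\,du+O(t^{-1/2}X^{\frac{b-1}2+\epsilon})$.
\item[(ii)] In $\theta^*$, replace $\widehat\varphi_\beta(\xi/c)$ by any function of $(c,\beta,\xi)$ that is $O(|v-i\beta|^{-r/2}e^{-\kappa y_-|\xi|^2})$. The integral of the result over $[0,1]$ is $O(X^{\frac{b+1}2+\epsilon})$.
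\item[(iii)] If $t=v$, then $\cN-\cN^0\ll X^{\frac{b+1}2+\epsilon}$.
\end{itemize}
\end{lemma}

\begin{proof}
Summed over all $c\geq1$ and integrated over all $\beta\in\R$, the terms $\xi=0$ of \eqref{poisson} give $e^{-2\pi nv}\cN^0$. This follows from Fourier inversion and the usual identity $\sum_cc^{-r}T(c,0)=\prod_p\mu_p$. By \eqref{basic}, $\widehat\varphi_\beta(0)\ll t^{-1/2}|v-i\beta|^{-\frac{b+1}2}$. So Lemma \ref{sums}(ii) bounds the terms we have added by
\[t^{-1/2}X^\epsilon\Big(\sum_{C\leq X}C^{\frac{1-b}2}(CX)^{\frac{b-1}2}+\sum_{C>X/2}C^{\frac{1-b}2+\epsilon}X^{b-1}\Big).\]
This proves (i). In (ii), the sum of the bound over $\xi\neq0$ is $O((cX)^{r/2})$, by \eqref{basic}. The integral is therefore $\ll X^\epsilon\sum_{C\leq X}C^{\frac{1-b}2}(CX)^{b/2}$, as required. Part (iii) follows, since $y_+=y_-$ when $t=v$.
\end{proof}

\subsection{Pairs of vectors with the same norm}

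\begin{lemma}\label{pairs}
Let $H,B\geq1$. The number of pairs $\xi,\xi'\in V^\vee$ in the region $R\leq H^2$, $M\leq B^2$ with $Q(\xi)=Q(\xi')$ is $O(H^{2+\epsilon}B^A)$.
\end{lemma}

\begin{proof}
Give $V_\R$ the Euclidean structure $R+M$. Let $\mathrm{SL}_2(\R)$ act on $P$ in the standard way and trivially on $P^\perp$. Write $g_Y=\mathrm{diag}(Y,Y^{-1})$ and $u_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, and let $k_\phi$ be the rotation of angle $\phi$. For a lattice $\Lambda$, let $\alpha(\Lambda)$ be the maximum of $\mathrm{covol}(E)^{-1}$ over its primitive sublattices $E$, with $\mathrm{covol}(0)=1$. By Minkowski's second theorem, a unit ball contains $O(\alpha(\Lambda))$ points of $\Lambda$. We claim that
\begin{equation}\label{margulis}
\int_0^{2\pi}\alpha(g_Yk_\phi\Lambda)^2\,d\phi\ll Y^\epsilon\alpha(\Lambda)^2\qquad(Y\geq1).
\end{equation}

Every non-zero $z\in\bigwedge^iV_\R$ satisfies
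\begin{equation}\label{linear}
\int_{-1}^1|g_Yu_xz|^{-2}dx\ll|z|^{-2},
\end{equation}
with a constant depending only on $r$. Indeed, $\bigwedge^iV_\R$ is an orthogonal sum of trivial and standard representations, so it suffices to treat $z=(z_1,z_2)\in\R^2$. The integral is then at most $\pi/z_2^2$, and at most $8/z_1^2$ if $|z_2|\leq|z_1|/2$.

Fix $Y_0>1$. Choose $D>\|g\|\|g^{-1}\|$ for all $g=g_{Y_0}u_x$ with $|x|\leq1$, the norms being taken on $\bigwedge V_\R$. Put $F(E)=D^{(\operatorname{rk}E)^2}/\mathrm{covol}(E)$, and let $\widetilde\alpha(\Lambda)$ be the maximum of $F$. Suppose that $E\neq E'$ are primitive of the same rank. The inequality
\[\mathrm{covol}(E\cap E')\,\mathrm{covol}(E+E')\leq\mathrm{covol}(E)\,\mathrm{covol}(E')\]
gives $F(E)F(E')\leq D^{-2}\widetilde\alpha(\Lambda)^2$. So in each rank at most one $E$ has $F(E)>\widetilde\alpha(\Lambda)/D$. By the choice of $D$, only these sublattices can realize $\widetilde\alpha(g\Lambda)$. Hence \eqref{linear} gives
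\[\int_{-1}^1\widetilde\alpha(g_{Y_0}u_x\Lambda)^2dx\leq A_0\,\widetilde\alpha(\Lambda)^2\]
for every lattice $\Lambda$, with $A_0$ independent of $Y_0$.

Let $\mathcal I(Y)=\int_{-1}^1\widetilde\alpha(g_Yu_x\Lambda)^2dx$. Integrating the identity $g_{Y_0}u_{x'}g_Yu_x=g_{Y_0Y}u_{x+x'/Y^2}$ over $[-1,1]^2$ gives $\mathcal I(Y_0Y)\leq A_0\mathcal I(Y)$. If $Y_0$ is large enough, it follows that $\mathcal I(Y)\ll Y^\epsilon\alpha(\Lambda)^2$. For $|\phi|\leq\pi/4$, the rotation $k_\phi$ is a bounded lower triangular matrix times $u_{\pm\tan\phi}$, and the first factor stays bounded under conjugation by $g_Y$. Applying this to four rotations of $\Lambda$ proves \eqref{margulis}.

Now put $\eta=\xi-\xi'$ and $\zeta=\xi+\xi'$. Then $(\eta.\zeta)=0$, so $(\eta_+.\zeta_+)\ll B^2$. There are $O(H^2B^A)$ pairs with $|\eta_+|\leq1$ or $|\zeta_+|\leq1$. By symmetry, it remains to count those with $|\eta_+|\sim H_1$ and $|\zeta_+|\sim H_2$, where $1\leq H_2\leq H_1\ll H$. Put $Y^2=H_1H_2$. The angle between $\eta_+$ and $\zeta_+$ is $\frac\pi2+O(B^2/Y^2)$. Thus, for $\phi$ in an interval of length $Y^{-2}$,
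\[|g_Yk_\phi\eta_+|\ll H_1/Y\qquad\text{and}\qquad|g_Yk_{\phi+\pi/2}\zeta_+|\ll B^2.\]
The number of such pairs is therefore
\[\ll B^AY^2(H_1/Y)^2\int_0^{2\pi}\alpha(g_Yk_\phi V^\vee)\,\alpha(g_Yk_{\phi+\pi/2}V^\vee)\,d\phi.\]
We conclude by Cauchy--Schwarz and \eqref{margulis}.
\end{proof}

\subsection{A uniform estimate}

\begin{proposition}\label{count}
For $v\leq t\leq1$, we have $\cN-\cN^0\ll t^{-1/2}\big(t^{1/8}X^{b-2}+X^{\frac b2+\epsilon}\big)$.
\end{proposition}

\begin{proof}
Fix $C\leq X$, $|\beta|\leq\frac1{CX}$ and $0<\delta\leq\frac18$, and evaluate $y_\pm$ at $c=C$. By \eqref{fourier} and \eqref{basic}, for real $x\in[C,2C]$,
\begin{equation}\label{derivative}
|\widehat\varphi_\beta(\xi/x)|+L^{-1}|x\partial_x\widehat\varphi_\beta(\xi/x)|\ll|v-i\beta|^{-b/2}|t+i\beta|^{-1}e^{-y_+R(\xi)-y_-M(\xi)}.
\end{equation}

Suppose first that $y_+\leq1$. Note that $y_+^{-1}=C^2t+C^2\beta^2/t\leq C^2+1$. The large sieve \cite[Chapter 7]{IK} states that
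\[\sum_{c\sim C}\sum_{a\in(\Z/c\Z)^\times}\Big|\sum_{|m|\leq N}z_me(\bar am/c)\Big|^2\ll(C^2+N)\sum_m|z_m|^2.\]
Consider coefficients $|z_\xi|\leq e^{-y_+R(\xi)-y_-M(\xi)}$ on a coset $\xi_0+V$. On the shell $j-1\leq y_+R+y_-M<j$ we have $R\leq j/y_+$, $M\leq2j$ and $Q\ll jC^2$. Apply the large sieve and Lemma \ref{pairs} on each shell, and sum over $j$. This gives
\[\Big(\sum_{c\sim C}\sum_a\Big|\sum_\xi z_\xi\,e\Big(\frac{\bar a(Q(\xi)-Q(\xi_0))}c\Big)\Big|^2\Big)^{1/2}\ll C\,y_+^{-1/2-\delta}.\]
We apply this to $\theta^*$, using Lemma \ref{sums}(i), the bound \eqref{derivative}, and the identity
\[\widehat\varphi_\beta(\xi/c)=\widehat\varphi_\beta(\xi/C)+\int_C^c\partial_x\widehat\varphi_\beta(\xi/x)\,dx.\]
If instead $y_+>1$, we simply use $\sum_{\xi\neq0}e^{-y_+R-y_-M}\ll e^{-\kappa y_+}+e^{-\kappa y_-}$. In both cases,
\begin{align}
\Big(\sum_{c\sim C}\sum_a\Big|\theta^*\Big(\frac ac+\beta\Big)\Big|^2\Big)^{1/2}&\ll\frac{e^{-\kappa y_-}+Ly_+^{-1/2-\delta}}{C^{b/2}|v-i\beta|^{b/2}|t+i\beta|}\notag\\
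&\ll t^{-1/2}\Big(C^{1/2}X^{\frac{b+1}2}+t^\delta X^b(CL)^{1-\frac b2+2\delta}\Big).\label{L2}
\end{align}
The second line uses \eqref{basic}, together with $|t+i\beta|^{-1}y_+^{-1/2}=Ct^{-1/2}$ and $y_+^{-1}\leq C^2tL^2$.

By Cauchy--Schwarz and the substitution $\beta=vu$,
\[t^{1/2}\int_0^1|\theta^*|\ll X^{b/2}+t^\delta X^{b-2}\sum_{C\leq X}C^{2-\frac b2+2\delta}\int_0^{X/C}(1+u)^{1-\frac b2+2\delta}du.\]
If $b\geq5$, the sum and the integral are bounded for $\delta=\frac18$. If $b\leq4$, the second term is $O(X^{\frac b2+3\delta})$, and we take $\delta$ small. Lemma \ref{major}(i) completes the proof.
\end{proof}

\section{Counting the Hodge locus in a set}

\subsection{Kudla's Green function}\label{green}
Let $U$ be a closed square in a chart of $S$, and trivialize the local system near $U$. We use the notation of \S\ref{setting} for $P=P_s$. Put $h_\lambda=(\lambda.w)$, and let $w'_-$ be the projection of $dw/ds$ to $P_s^\perp\otimes\C$. Then
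\[R_s(\lambda)=\frac{|h_\lambda|^2}{(w.\bar w)},\qquad\partial R_s(\lambda)=\frac{(\lambda.w'_-)\,\overline{h_\lambda}}{(w.\bar w)}\,ds,\qquad\omega=\frac i{2\pi}\frac{|(w'_-.\overline{w'_-})|}{(w.\bar w)}\,ds\wedge d\bar s.\]
Let $E_1(x)=\int_1^\infty e^{-xt}\frac{dt}t$ and, on $S^\circ$, let $B_s(\lambda)=|(\lambda.w'_-)|^2/|(w'_-.\overline{w'_-})|$. Since $dd^c\log R_s(\lambda)=\operatorname{div}h_\lambda+\omega$, we get Kudla's equation
\begin{equation}\label{kudla}
dd^cE_1(4\pi vR_s(\lambda))+\operatorname{div}h_\lambda=(4\pi vB_s(\lambda)-1)\,e^{-4\pi vR_s(\lambda)}\,\omega.
\end{equation}
It holds for every $\lambda\in V^\vee\setminus\{0\}$, since $h_\lambda\not\equiv0$ by simplicity. Summing over $\lambda\in\gamma+V$ with $Q(\lambda)=-n$, we write the result as
\begin{equation}\label{current}
dd^c\Xi+\nu_{\gamma,n}=\Psi\omega,\qquad\Xi=\int_v^\infty K_t\,\frac{dt}{t+v},\qquad K_t(s)=\sum_\lambda e^{-2\pi(t+v)R_s(\lambda)}.
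\end{equation}

The function $\Psi$ is a sum $\cN$ with $t=v$. The mean of $B_s$ on the sphere $M=m$ is $2m/b$. So the corresponding $\cN^0$ is $d_V^{-1/2}\prod_p\mu_p$ times
\[\frac{(2\pi)^{1+\frac b2}}{\Gamma(\frac b2)}\int_0^\infty\Big(\frac{8\pi v(n+R)}b-1\Big)e^{-4\pi vR}(n+R)^{\frac b2-1}dR=\frac{(2\pi)^{1+\frac b2}n^{\frac b2}}{\Gamma(1+\frac b2)}.\]
By Lemma \ref{major}(iii),
\begin{equation}\label{psi}
\Psi=\m(\gamma,n)+O(X^{\frac{b+1}2+\epsilon}).
\end{equation}

\subsection{Relatively compact sets}

\begin{lemma}\label{argument}
Let $\lambda\in V^\vee\setminus\{0\}$. The total variation of $\arg h_\lambda$ along a segment of $U$ containing no zero of $h_\lambda$ is bounded, independently of $\lambda$ and of the segment. The number of zeros of $h_\lambda$ in $U$, with multiplicity, is also bounded.
\end{lemma}

\begin{proof}
The variation is the integral over $\phi$ of the number of points of the segment where $\arg h_\lambda=\phi$. These sets are finite for almost every $\phi$, and they form a family definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{DM}. The finite members of such a family have bounded cardinality. The second assertion follows from the argument principle on a slightly larger rectangle.
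\end{proof}

\begin{proposition}\label{interior}
\begin{itemize}
\item[(i)] Let $\mathfrak s\subset U$ be a segment of length at most $1/X$ that avoids the support of $\nu_{\gamma,n}$. Then $\int_{\mathfrak s}d^c\Xi\ll Z$.
\item[(ii)] Let $\Omega\subset U$ be a Borel set whose boundary can be covered by $k$ discs of radius $1/X$. Then $\nu_{\gamma,n}(\Omega)=\m(\gamma,n)\mu(\Omega)+O(kZ)$.
\end{itemize}
\end{proposition}

\begin{proof}
If $Q(\lambda)=-n$, then $|\lambda|^2\ll n+R_{s_0}(\lambda)$. For $|s-s_0|\leq2/X$, the square roots of $R_s(\lambda)$ and $R_{s_0}(\lambda)$ differ by $O(|\lambda|/X)$. Hence $R_s(\lambda)\geq\frac12R_{s_0}(\lambda)-O(1)$. The main term of $K_{1/4}$ is $O(X^{b-2})$, so Proposition \ref{count} gives
\begin{equation}\label{near}
\sum_\lambda\ \sup_{|s-s_0|\leq2/X}e^{-2\pi R_s(\lambda)}\ll K_{1/4}(s_0)\ll Z.
\end{equation}

(i) Split the integral defining $\Xi$ at $t=1$. The part $t\geq1$ contributes
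\[-\sum_\lambda\int_{\mathfrak s}e^{-2\pi(1+v)R_s(\lambda)}\Big(\frac{d\arg h_\lambda}{2\pi}-d^c\log(w.\bar w)\Big).\]
This is $O(Z)$ by \eqref{near} and Lemma \ref{argument}. For $t\leq1$, note that $dR_s(\lambda)$ is bilinear in $(\lambda_+,\lambda_-)$. Each partial derivative of $K_t$ is therefore $X\sqrt t$ times a sum $\cN$ with $p$ bilinear, and then $\cN^0=0$. By Proposition \ref{count}, $dK_t\ll X(t^{1/8}X^{b-2}+X^{\frac b2+\epsilon})$. Integrating over $t$ and $\mathfrak s$ proves (i).

(ii) Enlarge $U$ slightly, and take a square grid of mesh $1/X$ whose lines avoid the supports of all the $\nu_{\gamma,n}$. The boundary of $\Omega$ meets $O(k)$ cells. By \eqref{near} and Lemma \ref{argument}, each has mass $O(Z)$ for $\nu_{\gamma,n}$. The same is clear for $\m(\gamma,n)\mu$.

Let $\Omega'$ be the union of the other cells that meet $\Omega$. It lies in $\Omega$, and its boundary consists of $O(k)$ edges. Its area is $O(k/X)$, since every column that meets it contains a boundary cell. By \eqref{current},
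\[\nu_{\gamma,n}(\Omega')=\int_{\Omega'}\Psi\omega-\int_{\partial\Omega'}d^c\Xi,\]
and we conclude by \eqref{psi} and (i).
\end{proof}

\subsection{Neighborhoods of the cusps}

\begin{proposition}\label{cusp}
Every cusp of $S$ has arbitrarily small punctured disc neighborhoods $U^*$ such that $\nu_{\gamma,n}(U^*)=\m(\gamma,n)\mu(U^*)+O(XZ)$.
\end{proposition}

\begin{proof}
A finite cover of the punctured disc multiplies both measures by its degree. We may thus assume that the local monodromy is $e^N$ with $N$ nilpotent. If $N=0$, the variation extends to the disc \cite[Cor.~4.11]{Sch}, and Proposition \ref{interior} applies. Assume $N\neq0$.

\emph{Step 1: Schmid's estimates.} Let $q=e(\zeta)$ be the local coordinate, with $\zeta=x+iy$. We work in the half-strip $|x|\leq2$, $y\geq y_0$, with $y_0$ large. The nilpotent orbit theorem \cite{Sch} gives $w=e^{\zeta N}\mathsf a(q)$, with $\mathsf a$ holomorphic at $0$. The functions $h_\lambda$ thus form a definable family on the half-strip, and Lemma \ref{argument} holds there.

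Let $I$ be the image of the last non-zero power of $N$. It is a rational isotropic subspace, of dimension $d=2$ if $N^2=0$ and $d=1$ otherwise. We have $NI=0$ and $NI^\perp\subset I$, and $NI^\perp=0$ if $d=2$. The vector $\mathsf a(0)$ and its conjugate span the top graded piece $V_\C/I_\C^\perp$ of the limit mixed Hodge structure. So $|(z.\mathsf a(q))|\asymp|z|$ for $z\in I_\R$, and for $z\in I_\C$ if $d=1$.

Choose rational splittings $I^\perp=I\oplus J$ and $V_\Q=I^\perp\oplus I'$. The Hodge norm estimates \cite[Theorem 6.6]{Sch}, \cite[Theorem 5.21]{CKS} state that
\begin{equation}\label{norm}
R_\zeta(\lambda)+M_\zeta(\lambda)\asymp\|\lambda\|_y^2:=y^{-2/d}|\lambda_I|^2+|\lambda_J|^2+y^{2/d}|\lambda_{I'}|^2.
\end{equation}

Call $\lambda\neq0$ \emph{regular} if $\lambda\in I^\perp$ and $|\lambda_I|\geq A|\lambda_J|$. For $\lambda\in I^\perp$ we have $h_\lambda=((\lambda-\zeta N\lambda).\mathsf a(q))$. For regular $\lambda$ this gives
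\[|h_\lambda|\gg|\lambda|+y|N\lambda|,\qquad h'_\lambda\ll|N\lambda|+e^{-2\pi y}|\lambda|.\]
So $h_\lambda$ has no zero, and $h'_\lambda/h_\lambda\ll1/y$. Also $\partial_y\log(w.\bar w)\ll1/y$, because $(w.\bar w)$ is a non-zero polynomial in $y$ up to a term that is exponentially small together with its derivative. Using Lemma \ref{argument} and the Cauchy--Riemann equations for the remaining $\lambda$, we get
\begin{equation}\label{flux}
\int_0^1|\partial_y\log R_\zeta(\lambda)|\,dx\ll\begin{cases}1/y&\text{if $\lambda$ is regular,}\\1&\text{for every }\lambda\in V^\vee\setminus\{0\}.\end{cases}
\end{equation}
Here and below, the heights $y_0$ and $y$ avoid the countably many zeros of the $h_\lambda$.

Let $U^*=\{\operatorname{Im}\zeta>y_0\}/\Z$. Suppose that $Q(\lambda)=-m$ and $h_\lambda(\zeta)=0$. Then $\|\lambda\|_y^2\ll m$. If $\lambda\notin I^\perp$, this forces $y^{2/d}\ll m$. If $\lambda\in I^\perp$, then $\lambda$ is not regular. In both cases $|\lambda|\ll m$. Hence
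\begin{equation}\label{crude}
\nu_{\gamma',m}(U^*)\ll m^r\qquad\text{for all }\gamma',m.
\end{equation}

\emph{Step 2: a modular form.} Let $(\ee_\gamma)$ be the standard basis of $\C[V^\vee/V]$. For $\operatorname{Im}\tau=v'>0$, consider the Kudla--Millson series
\[\Theta(\tau)=\sum_{\lambda\in V^\vee}(4\pi v'B_s(\lambda)-1)\,e^{-4\pi v'R_s(\lambda)}\,e(-Q(\lambda)\tau)\,\ee_\lambda\ \omega.\]
It transforms with weight $1+\frac b2$ under the dual Weil representation of $\mathrm{Mp}_2(\Z)$, which is unitary; see \cite{KM} or \cite[Theorem 4.1]{Bor}. So does the Eisenstein series \cite{BK}, \cite[\S2.1]{Tay}
\[\mathcal E(\tau)=\ee_0-\sum_{\gamma',\ m>0}\m(\gamma',m)\,e(m\tau)\,\ee_{\gamma'}.\]
Let $U_y=\{y_0<\operatorname{Im}\zeta<y\}/\Z$ and $F_y=\int_{U_y}\Theta+\mu(U_y)\mathcal E$. Apply \eqref{kudla} and Stokes' theorem to each Fourier coefficient. This gives
\begin{equation}\label{expansion}
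F_y=\mu(U_y)(\mathcal E-\ee_0)+\sum_{\gamma',\ m>0}\nu_{\gamma',m}(U_y)\,e(m\tau)\,\ee_{\gamma'}+\Phi_y-\Phi_{y_0},
\end{equation}
where
\[\Phi_y(\tau)=\sum_{\lambda\neq0}e(-Q(\lambda)\tau)\,\ee_\lambda\int_{1+iy}^{iy}d^cE_1(4\pi v'R_\zeta(\lambda)).\]

By \eqref{norm}, the term of $\lambda$ in $\Phi_y$ is $\ll e^{-\kappa v'\|\lambda\|_y^2}$ times the left side of \eqref{flux}. Let $y\to\infty$, with $v'$ in a compact subset of $(0,\infty)$. The vectors $\lambda\notin I^\perp$ contribute $o(1)$. Among the $\lambda\in I^\perp$ with given $\lambda_J=z$, there are $O(|z|^d)$ non-zero vectors that are not regular. The regular ones contribute $\ll y^{-1}(1+y^{1/d}/\sqrt{v'})^de^{-\kappa v'|z|^2}$. So for $y$ large, the total contribution of $z$ is
\begin{equation}\label{class}
\ll\big(|z|^d+v'^{-d/2}\big)e^{-\kappa v'|z|^2}\ll v'^{-d/2}e^{-\kappa v'|z|^2/2}.
\end{equation}
Here $z$ runs over a lattice in $J$.

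\emph{Step 3: the coefficient of index $(\gamma,n)$.} Take $y$ large in terms of $X$. By \eqref{crude}, \eqref{expansion} and \eqref{class}, we have $F_y(\tau)\ll v'^{-1/2}$ for $\frac12\leq v'\leq X^2$, with a constant independent of $X$ and $y$. If $u=a/c+\beta$ lies in the Farey arc of $a/c$, then $u+iv$ is equivalent under $\mathrm{SL}_2(\Z)$ to a point of imaginary part $y_-\in[\frac12,X^2]$. Modularity gives
\begin{equation}\label{hecke}
F_y(u+iv)\ll(c|v-i\beta|)^{-1-\frac b2}y_-^{-1/2}=X(c|v-i\beta|)^{-b/2}.
\end{equation}
Moreover,
\begin{equation}\label{farey}
\sum_{c\leq X}c\int_\R(c|v-i\beta|)^{-b/2}d\beta\ll X^{b-2}\sum_{c\leq X}c^{1-\frac b2}\ll Z.
\end{equation}
So the coefficient of $e(n\tau)\ee_\gamma$ in $F_y$, at $v'=v$, is $O(XZ)$.

The same coefficient of $\Phi_{y_0}$ is $O(XZ)$ by Proposition \ref{interior}(i). By \eqref{class}, that of $\Phi_y$ is
\[\ll1+X^d\sum_{Q(z)=-n}e^{-\kappa v|z|^2}.\]
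If $d=2$, then $J$ is definite of rank $b-2$, and the sum is $O(X^{b-3})$. If $d=1$, then $J$ has rank $b$, and we may replace $|z|^2$ by a majorant of $Q$. Poisson summation, as in \eqref{poisson}, bounds the corresponding Gaussian theta series by $O((c|v-i\beta|)^{-b/2})$ on each Farey arc. The sum is then $O(Z)$ by \eqref{farey}. In both cases the coefficient is $O(XZ)$.

Thus \eqref{expansion} gives $\nu_{\gamma,n}(U_y)=\m(\gamma,n)\mu(U_y)+O(XZ)$, and we let $y\to\infty$.
\end{proof}

\section{Smooth test functions}

In this section $U$ is a closed square in a chart of $S^\circ$.

\subsection{Rational vectors near the planes $P_s$}
Let $W\subset V_\R$ be the span of the planes $P_s$, $s\in U$. By analytic continuation, it is stable under monodromy.

\begin{lemma}\label{liouville}
Every non-zero $\xi\in V^\vee$ is at distance $\gg|\xi|^{-A}$ from $W^\perp$. If $\dim W=3$, it is also at distance $\gg|\xi|^{-A}$ from $W$.
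\end{lemma}

\begin{proof}
The space $W^\perp$ is everywhere of type $(1,1)$, and $V_\R=W\oplus W^\perp$ as real variations. By the theorem of the fixed part \cite[\S7]{Sch}, a flat map $W_\C\to W_\C^\perp$ is a sum of flat maps of pure type. One of type $(0,0)$ kills $w$ and $\bar w$, so it vanishes. One of another type kills the hyperplane $w^\perp$ or its conjugate. These hyperplanes are not flat, so it vanishes too. The monodromy is semisimple \cite[\S7]{Sch}. Hence $W_\C$ and $W^\perp_\C$ are sums of isotypic components, and they are defined over $\overline\Q$.

By Liouville's inequality, it remains to see that these spaces contain no non-zero rational vector. For $W^\perp$, this is simplicity. If $\dim W=3$, then $w$ moves on a non-degenerate conic and spans $W_\C$. A flat endomorphism of $W_\C$ of pure type kills $w$, kills $\bar w$, or has $w$ as an eigenvector. It is therefore scalar, and $W$ is irreducible. If $W\cap V_\Q\neq0$, then $W$ is rational. So is $W^\perp\neq0$, which is a contradiction.
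\end{proof}

\begin{lemma}\label{area}
There is $\delta\in(0,\frac18]$ such that, for $H\geq1$ and $y\geq\frac18$,
\[\sum_{\xi\in V^\vee,\ |\xi|\sim H}\ \int_Ue^{-2\pi yM_s(\xi)}d\mu(s)\ll H^2y^{-1/2}\big(y^{-\delta}+H^{-\delta}\big).\]
\end{lemma}

\begin{proof}
Let $\xi_-(s)$ be the projection of $\xi$ to $P_s^\perp$, and put
\[\Sigma(\eta)=\sum_{|\xi|\sim H}\mu\{s\in U,\ |\xi_-(s)|\leq\eta\}.\]
Counting the vectors for each $s$ gives $\Sigma(\eta)\ll H^2(1+\eta)^b$. By integration in $\eta$, it suffices to show, for some $\delta'>0$ and all $\eta\leq\kappa$, that
\begin{equation}\label{sigma}
\Sigma(\eta)\ll H^2\eta\,(\eta^{\delta'}+H^{-\delta'}).
\end{equation}

Cut $U$ into $O(H^2)$ squares of side at most $\kappa/H$. Call $\xi$ \emph{relevant} to a square if $|\xi_-(s_0)|\leq\eta$ at some point $s_0$ of it. The vectors relevant to a given square lie at bounded distance from a single plane, so there are $O(H^2)$ of them.

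For such a vector, write $\xi_+(s_0)=2\operatorname{Re}(zw(s_0))$, with $|z|\asymp H$. Throughout the square, the differential of $s\mapsto\xi_-(s)$ is within $O(\kappa)$ of the linear map
\begin{equation}\label{differential}
\C\to V_\R,\qquad h\mapsto-2\operatorname{Re}\big(zh\,w'_-(s_0)\big).
\end{equation}
The singular values of this map are $\asymp H$ and $\asymp H\sigma(s_0)$, where $\sigma=|w'_-\wedge\overline{w'_-}|$. Take $\kappa$ small. Integrating along lines in the direction of the larger singular value, we see that the part of the square where $|\xi_-|\leq\eta$ has area $O(\eta/H^2)$. If $\sigma(s_0)\geq\max(\eta^{1/4},1/H)$, this part has diameter $O(\eta/(H\sigma(s_0)))$, hence area $O(\eta^{3/2}/H^2)$.

Suppose that $\sigma\not\equiv0$. Since $\sigma^2$ is real analytic, the set $\{\sigma\leq x\}$ has area $O(x^\alpha)$ for some $\alpha>0$. Since $\sigma$ is Lipschitz, the lower bound on $\sigma$ fails on at most a proportion $O((\eta^{1/4}+1/H)^\alpha)$ of the squares. Summing over the squares and the relevant vectors gives \eqref{sigma}.

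Suppose that $\sigma\equiv0$. Then the rank $3$ bundle spanned by $w,\bar w,w'$ is stable under conjugation. It contains $\overline{w'}$, so it is holomorphic. Being also real, it is constant, and $\dim W=3$. Relevant vectors lie within $\eta$ of $W$. By Lemma \ref{liouville}, their mutual distances are $\gg\eta^{-1/A}$. Each square therefore has only $O((1+H\eta^{1/A})^2)$ relevant vectors, and \eqref{sigma} follows again.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}\label{smooth}
By a partition of unity, we may assume that $f$ is supported in the interior of $U$ and that $\|f\|_{C^2}\leq1$. By \eqref{current} and \eqref{psi},
\begin{equation}\label{start}
\nu_{\gamma,n}(f)-\m(\gamma,n)\mu(f)=-\int\Xi\,dd^cf+O(X^{\frac{b+1}2+\epsilon}).
\end{equation}

We first truncate the integral defining $\Xi$. The $h_\lambda$ lie in a finite-dimensional space of functions holomorphic near $U$. By compactness and Rouch\'e's theorem, $h_\lambda/\sup_U|h_\lambda|$ is a monic polynomial of bounded degree times a function uniformly bounded away from zero on $U$. By Lemma \ref{liouville}, $\sup_U|h_\lambda|\gg|\lambda|^{-A}$. Hence $\int_UR_s(\lambda)^{-\kappa}d\mu\ll|\lambda|^A$. Since $E_1(x)\ll x^{-\kappa}e^{-x/2}$, the part $t\geq t_1\geq1$ of $\Xi$ has $L^1$ norm $O(t_1^{-\kappa}X^A)$. This is $O(1)$ when $t_1$ is a suitable power of $X$, which we now fix.

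For $t\leq t_1$, we expand $K_t$ by \eqref{poisson} with $p=1$. The terms $\xi=0$ do not depend on $s$, so they vanish against $dd^cf$. For $\xi\neq0$, integration in $t$ replaces $\widehat\varphi_\beta(\xi/c)$ by
\begin{equation}\label{integrand}
(v-i\beta)^{-b/2}\exp\Big(-\frac{2\pi M_s(\xi)}{c^2(v-i\beta)}\Big)\,\mathcal J,
\end{equation}
where
\[\mathcal J=\int_v^{t_1}\exp\Big(-\frac{2\pi R_s(\xi)}{c^2(t+i\beta)}\Big)\frac{dt}{(t+i\beta)(t+v)}.\]
Write $\mathcal J=\mathcal J_1+\mathcal J_2$. Here $\mathcal J_2$ is the part $t\geq|\beta|$ of the integral if $R_s(\xi)\geq2M_s(\xi)$, and $\mathcal J_2=0$ otherwise.

In $\mathcal J_1$, either $M_s(\xi)\gg|\xi|^2$, or $t\leq|\beta|$ and so $y_+\geq y_-/2$. The corresponding part of \eqref{integrand} is thus $O(|v-i\beta|^{-r/2}e^{-\kappa y_-|\xi|^2}\log X)$. By Lemma \ref{major}(ii), it contributes $O(X^{\frac{b+1}2+\epsilon})$.

In $\mathcal J_2$ we have $y_+\geq1/(2c^2t)$ and $R_s(\xi)\asymp|\xi|^2$. Hence
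\begin{equation}\label{J2}
|\mathcal J_2|\ll\int_0^{t_1}e^{-\kappa|\xi|^2/(c^2t)}\frac{dt}{t^2}\ll\frac{c^2}{|\xi|^2}\,e^{-\kappa|\xi|^2/(X^2t_1)}.
\end{equation}
We may therefore restrict to $|\xi|\sim H\leq X^A$. For $c\sim C$, this gives a bound for the part $\mathcal J_2$ of \eqref{integrand} that depends on $c$ only through $C$. By Lemma \ref{area}, its integral over $U$, summed over $|\xi|\sim H$, is
\begin{equation}\label{block}
\ll C^3X^{b-1}L^{1-\frac b2}\big((CL/X)^{2\delta}+H^{-\delta}\big).
\end{equation}
Put $\beta=vu$, so that $L=|1-iu|$. By Lemma \ref{sums}, the terms with $c\sim C$ and $|\xi|\sim H$ contribute
\begin{equation}\label{total}
\ll\mathcal W\,C^{\frac{7-b}2}X^{b-3}\int_{|u|\leq X/C}L^{1-\frac b2}\big((CL/X)^{2\delta}+H^{-\delta}\big)\,du.
\end{equation}
We can always take $\mathcal W=X^\epsilon$. In the range $|u|\leq X/(4C)$ the sum over $a$ is complete, and $Q(\xi)>0$ whenever $\mathcal J_2\neq0$. In that range we can take $\mathcal W=(CH)^\epsilon$.

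If $b\leq7$, the integral is $\ll X^\epsilon(X/C)^{\max(0,2-b/2)}$, so \eqref{total} is $O(X^{\frac{b+1}2+\epsilon})$. Let $b\geq8$. The range $|u|>X/(4C)$ contributes $\ll C^{3/2}X^{\frac b2-1+\epsilon}\leq X^{\frac{b+1}2+\epsilon}$. The other range contributes
\begin{equation}\label{tail}
\ll X^{b-3-\delta}+X^{b-3}C^{-1/4}H^{-\delta/2}.
\end{equation}
Summing over $C$ and $H$ proves Theorem \ref{main}(i).\qed

\subsection{Proof of Theorem \ref{second}}
Fix $\xi\neq0$. At a point of $C_\xi$, the differential of $s\mapsto\xi_-(s)$ is the non-zero map \eqref{differential}. So there are real analytic coordinates $(x_1,x_2)$ in which $x_1$ is a component of $\xi_-(s)$, and then $M_s(\xi)\gg x_1^2$. Locally, $C_\xi$ is either the whole arc $x_1=0$ or a discrete subset of it.

In the first case, normalize $(w.\bar w)=1$ at a point of the arc, so that $Q(\xi)=|z|^2$. If $h$ is tangent to the arc, then $zhw'_-$ is purely imaginary, and so $z(ih)w'_-$ is real. The formula for $\omega$ in \S\ref{green} then gives
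\[M_s(\xi)\sim2\pi Q(\xi)\operatorname{dist}(s,C_\xi)^2\]
as $s$ approaches the arc. In both cases, substitute $x_1=x/X$ and use dominated convergence. For $\operatorname{Re}\tau>0$ and $g$ continuous with support in the interior of $U$, we get
\begin{equation}\label{laplace}
X\int g\,e^{-2\pi X^2M_s(\xi)/\tau}d\mu\ \longrightarrow\ \frac{\tau^{1/2}}{2\sqrt{\pi Q(\xi)}}\int g\,d\ell_\xi.
\end{equation}
The limit is zero if $Q(\xi)\leq0$. Letting $y\to\infty$ in Lemma \ref{area} now shows that $\sum_{|\xi|\sim H}\ell_\xi$ has mass $O(H^{3-\delta})$ on compact sets. With Lemma \ref{sums}(iii), this proves the convergence of $\ell_{\gamma,n}$ for $b\geq8$.

We return to \S\ref{smooth}, with $X^2=n$. By \eqref{tail}, up to $o(X^{b-3})$ it suffices to evaluate the contribution of $\mathcal J_2$ for each fixed $c$ and $\xi$. For fixed $u$, the majorant in \eqref{J2} shows that $\mathcal J_2\to c^2/(2\pi R_s(\xi))$ uniformly near $C_\xi$. Apply \eqref{laplace} with $\tau=c^2(1-iu)$ and $g=\Delta f$. By \eqref{block}, we may pass to the limit under the integral in $u$. The contribution of $(c,\xi)$ to $\int\Xi\,dd^cf$ is therefore
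\[\frac{T(c,\xi)}{d_V^{1/2}c^r}\cdot\frac{c^3X^{b-3}}{4\pi^{3/2}Q(\xi)^{3/2}}\int\Delta f\,d\ell_\xi\int_\R\frac{e^{2\pi(1-iu)}}{(1-iu)^{\frac{b-1}2}}\,du+o(X^{b-3}).\]
The last integral equals $(2\pi)^{\frac{b-1}2}/\Gamma(\frac{b-1}2)$. Summing over $(c,\xi)$ and using \eqref{start} gives the asymptotic formula.

If every $C_\xi$ is discrete, then $\ell_{\gamma,n}=0$. Otherwise, take $\gamma=0$. The mean of $T(c,\xi)$ over $n$ is $1$ for $c=1$ and $0$ for $c>1$. So the mean of $\ell_{0,n}$ is $\ell=\sum_\xi Q(\xi)^{-3/2}\ell_\xi$, a non-zero positive measure singular with respect to $\mu$. By Weyl's lemma, some $f\in C_c^\infty(S^\circ)$ has $\int\Delta f\,d\ell\neq0$. For this $f$, the error is not $o(n^{\frac{b-3}2})$.\qed

\section{End of the proof and applications}

\subsection{Sets with rectifiable boundary}
We prove Theorem \ref{main}(ii). Choose disjoint neighborhoods of the cusps as in Proposition \ref{cusp} that avoid $\partial\Omega$. Each is contained in $\Omega$ or disjoint from it. Divide the rest of $S$ into finitely many pieces with piecewise smooth boundary, each lying in a coordinate square. The boundary of the part of $\Omega$ in each piece is covered by $O(X)$ discs of radius $1/X$. By Propositions \ref{interior} and \ref{cusp}, the total error is $O(XZ)$, as claimed.

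The boundary of a disc of radius $\varrho\geq1/X$ is covered by $O(\varrho X)$ discs of radius $1/X$. For $b\geq5$ the error is thus $O(\varrho X^{b-1})$, while the main term is $\asymp\varrho^2X^b$. This proves Corollary \ref{small}.

\subsection{Mean square estimates}\label{meansquare}
We prove Theorem \ref{mean}. Take $X^2=N$ for all $n\in[N,2N]$. The function $e(nu)\theta^*(u)$ does not depend on $n$, so Bessel's inequality applies to the integrals $\int_0^1\theta^*$.

For (i), consider the function of $u=a/c+\beta$ obtained in \S\ref{smooth} by integrating $\theta^*$ in $t$ and against $dd^cf$. By the bound for $\mathcal J_1$, by \eqref{block} and by $G\ll c^{r/2}$, it is
\[\ll X^\epsilon\big(X^{r/2}+c^{2-\frac b2}X^{b-1}L^{1-\frac b2}\big).\]
The integral of its square is $\ll X^\epsilon(X^{b+2}+X^{2b-4}\sum_{c\leq X}c^{5-b})$. So $\int\Xi\,dd^cf$ has root mean square $\ll X^{\frac b2+\epsilon}+X^{b-3+\epsilon}$.

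Next, $\int f\Psi\omega-\m(\gamma,n)\mu(f)$ is a Fourier coefficient of $\int f\Theta+\mu(f)\mathcal E$ on the line $\operatorname{Im}\tau=v$. This form decays exponentially at infinity, so it is $O(X^{1+b/2})$ on that line. Its coefficients therefore have root mean square $O(X^{b/2})$. With \eqref{current}, this proves the first assertion.

For (ii), only $b=3$ needs an argument. Squaring and integrating \eqref{L2} gives $\int_0^1|\theta^*|^2\ll t^{-1}X^{4+\epsilon}$. With Lemma \ref{major}(i), the root mean square of $\cN-\cN^0$ is $O(t^{-1/2}X^{1+\epsilon})$. By Minkowski's inequality, the proof of Proposition \ref{interior} then holds in root mean square with $Z$ replaced by $X^{1+\epsilon}$. The same is true of Proposition \ref{cusp}. There, we replace each of the two uses of \eqref{farey} by Bessel's inequality and the bound
\[\sum_{c\leq X}c\int_\R(c|v-i\beta|)^{-3}d\beta\ll X^4.\]
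The error in (ii) thus has root mean square $O(X^{2+\epsilon})$.\qed

\subsection{Optimality}
We prove Proposition \ref{optimal}. Let $V=\Z^{b+2}$, with
\[Q=x_0^2+x_1x_2-x_3^2-\dots-x_{b+1}^2.\]
Let $\xi$ be the first basis vector and $\mathsf s_\xi\in\mathrm O(V)$ the reflection in $\xi$. The map $w\mapsto\mathsf s_\xi\bar w$ is an antiholomorphic involution of each component $D^+$ of the period domain. Its fixed points are the positive planes containing $\xi$.

Let $\Gamma$ be a neat principal congruence subgroup that preserves $D^+$ and acts trivially on $V^\vee/V$. It is normalized by $\mathsf s_\xi$, so the involution acts antilinearly on modular forms for $\Gamma$. Choosing a real basis, we get a Baily--Borel embedding of $\Gamma\backslash D^+$ in which the involution is complex conjugation.

Consider the real linear subspaces of codimension $b-1$ that meet $\Gamma\backslash D^+$ transversally at the image of a plane containing $\xi$. They contain a non-empty open subset of the real Grassmannian. A very general such subspace cuts out a smooth connected curve $S$, by Bertini's theorem. This curve misses the Baily--Borel boundary, which has dimension at most $1$, and it lies in no Heegner divisor. The tautological variation on $S$ thus satisfies our hypotheses, and $S=S^\circ$ is projective.

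The real locus of $S$ contains a compact arc $\mathcal C$ along which $P_s=\R\xi\oplus\R z(s)$, with $z(s)\in\xi^\perp$ positive and continuous. Let $z_0$ and $z_1$ be the values at the end points; we may assume that they are not proportional. A vector $\lambda\in\xi^\perp$ with $(\lambda.z_0)>0>(\lambda.z_1)$ is orthogonal to some $P_s$ with $s\in\mathcal C$, and in particular $Q(\lambda)<0$. These vectors form a non-empty open cone in a rational space of dimension $b+1$. The cone contains $\gg N^{\frac{b+1}2}$ points of $V$ with $N\leq-Q(\lambda)\leq2N$. This is the stated lower bound.

Hence $\nu_{0,n}(\mathcal C)\gg X^{b-1}$ for infinitely many $n$, whereas $\mu(\mathcal C)=0$. This settles (ii). For (i), take $f\geq0$ equal to $1$ on $\mathcal C$, at most $1$ everywhere, and supported within $\kappa/X$ of $\mathcal C$, with $\|f\|_{C^2}\ll X^2/\kappa^2$. Then $\m(0,n)\mu(f)\ll\kappa X^{b-1}$. For $\kappa$ small and fixed, the error is $\gg X^{b-1}\gg\|f\|_{C^2}X^{b-3}$.\qed

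In this example, some disc of radius $\kappa/X$ has mass $\gg\kappa X^{b-2}$, against an expected $O(\kappa^2X^{b-2})$. So the scale $n^{-1/2}$ in Corollary \ref{small} is also optimal.

\subsection{Elliptic K3 surfaces}
In the situation of Corollary \ref{k3}, the orthogonal complement of $\Pi$ in the second cohomology of the fibers satisfies our hypotheses, with $b=20-\rho\geq16$. Its discriminant group is identified with $\Pi^\vee/\Pi$. Recall that a parabolic line bundle of type $(\gamma,n)$ is a non-trivial line bundle of square zero whose projection to $\Pi^\vee$ lies in $\gamma+\Pi$ and has square $2n$. For $n\in Q(\gamma+\Pi)$, the fibers carrying such a bundle form exactly the support of $\nu_{\gamma,n}$ \cite[\S4.3]{Tay}, and they are counted with the multiplicities of this measure. Corollary \ref{k3} therefore follows from Theorem \ref{main}.

\end{document}
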